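\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\mP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fol}{\operatorname{Fol}}

\begin{document}

\title[Equilibrium states for random non-uniformly expanding maps]
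{A short proof of the thermodynamic formalism for random non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Stadlbauer, Suzuki and Varandas: for random local
diffeomorphisms that expand on combinatorial average, a hyperbolic $C^1$ potential at high
temperature has exactly one equilibrium state, which is weakly Gibbs and mixes exponentially fast.
Birkhoff cones are replaced by the remark that the transfer operator contracts the derivative of a
function that has a zero. Pliss' lemma, unstable manifolds and Ledrappier--Young theory are replaced
by one generating partition and the concavity of the logarithm. The equicontinuity, exactness and
bounded derivative hypotheses of the original theorem are not needed. We also correct two details
of the original statements.
\end{abstract}

\maketitle
\tableofcontents

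\section{Introduction}

For a uniformly expanding map, the equilibrium state of a H\"older potential is the product of the
leading eigenfunction and the leading eigenmeasure of a transfer operator. This part of the theory
of Sinai, Ruelle and Bowen was carried over to random expanding maps by Kifer \cite{Ki92}, and to
random maps that expand on average by Khanin and Kifer \cite{KhKi96,Ki08} and by Mayer, Skorulski
and Urba\'nski \cite{MSU}.

Two new problems appear when every map of the random family may contract somewhere. The transfer
operators no longer have bounded distortion, and there are invariant measures without expansion,
whose free energy must be controlled. Arbieto, Matheus and Oliveira \cite{AMO} obtained equilibrium
states for random perturbations of the kind of maps studied in \cite{OV,VV10,CV13}, and Bilbao and
Oliveira \cite{BO} treated uniqueness of the measure of maximal entropy. Stadlbauer, Suzuki and
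Varandas \cite{SSV} then proved a general theorem, which asks only for expansion on average, over
both the inverse branches and the noise, and allows unbounded degree. Their proof constructs the
eigenfunctions with random Birkhoff cones and the eigenmeasures with a Krylov--Bogolyubov argument.
It derives a Gibbs property at hyperbolic times, and obtains uniqueness from a random version of
the Ledrappier--Young theory.

The later treatments known to us also use cones. The closest is that of Bilbao and Ramos \cite{BR},
who prove uniqueness among expanding measures with hyperbolic times and generating partitions. They
allow H\"older potentials, but assume bounded degree, topological exactness and a contraction
condition on every fiber. Hafouta \cite{Ha} obtains explicit rates when expansion dominates on every
fiber. For a single map, Kloeckner \cite{Kl} avoids cones by perturbing the operator of the zero
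potential, under a different smallness condition.

Here we prove the main theorem of \cite{SSV} (Theorem~\ref{thm:C}), with the Ruelle theorem, the
decay of correlations, the Gibbs property and the high temperature criterion that accompany it.
We use no result of \cite{SSV}, and quote only the basic entropy theory of random maps. In comparison
with that paper:
\begin{itemize}
\item[$\circ$] the eigenmeasures, the eigenfunctions and the mixing rate all come from one
elementary estimate, Lemma~\ref{le:key};
\item[$\circ$] existence and uniqueness of the equilibrium state do not depend on the Gibbs
property, and hyperbolic times occur only in the definition of a hyperbolic potential;
\item[$\circ$] the hypotheses called (H4), (H5) and (H5') there are dropped;
\item[$\circ$] the Gibbs estimate holds with a non-random constant, at times of positive density.
\end{itemize}
Two details in the statements of \cite{SSV} are false as written. One concerns dynamic balls when the
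degree is unbounded, and the other the integrability of the eigenfunction. We give counterexamples
and prove the corrected statements.

Section~\ref{s.statements} contains the statements, Section~\ref{s.examples} the two counterexamples
and Section~\ref{s.prelim} the background. Transfer operators are treated in Section~\ref{s.rpf},
entropy and the Gibbs property in Section~\ref{s.expanding}, and high temperature in
Section~\ref{s.temperature}. Section~\ref{s.existence} proves the main theorem. The one property of
relative pressure that it requires is proved in Appendix~\ref{s.appendix}.

\section{Setting and statement of the main results}\label{s.statements}

\subsection*{Random dynamical systems}

Let $\te$ be an invertible ergodic transformation of a Lebesgue space $(\Om,\cF,\mP)$, and let $M$ be
a compact connected Riemannian manifold of dimension $m$. Let $X\subset\Om\times M$ be a measurable
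set with compact connected fibers $X_\om$, and let $f_\om:X_\om\to X_{\te\om}$ be $C^1$ local
diffeomorphisms. Put
\[
F(\om,x)=(\te\om,f_\om x),\qquad f^n_\om=f_{\te^{n-1}\om}\circ\dots\circ f_\om,\qquad
\ell(\om,x)=\log\|Df_\om(x)^{-1}\|.
\]
We write $S_nu=\sum_{j<n}u\circ F^j$ for a function $u$ on $X$, and
$c^{(n)}_\om=\prod_{j<n}c_{\te^j\om}$ for a positive random variable $c$. The supremum norm on a
fiber is $\|\cdot\|$, and $\|u\|_{C^1}=\|u\|+\|Du\|$. Statements about $\om$ hold almost surely.
The hypotheses are the following.
\begin{enumerate}
\item[(H0)] The map $F$ is measurable, the inverse branches of $f_\om$ are defined on balls of a
fixed radius, and $\int\max_x(-\ell(\om,x))\,d\mP<\infty$.
\item[(H1)] There are random variables $\sigma_\om>1$, $L_\om$, $p_\om$, $q_\om$ with
$p_\om+q_\om=\deg f_\om$, and a measurable covering of $X_\om$ by sets $P_1,\dots,P_{p_\om+q_\om}$ on
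which $f_\om$ is injective, such that $e^\ell\le\sigma_\om^{-1}$ on $P_1\cup\dots\cup P_{p_\om}$ and
$e^\ell\le L_\om$ on $X_\om$.
\item[(H2)] $\log L_\om$ and $\log\deg f_\om$ are integrable.
\item[(H3)] With $b_\om=\sigma_\om^{-1}p_\om+L_\om q_\om$, the function $\log b_\om$ is integrable and
$\int\log b_\om\,d\mP<\int\log\deg f_\om\,d\mP$.
\end{enumerate}
We do not need the further assumptions of \cite{SSV}. These are integrability of $\log\sigma_\om$,
$\log p_\om$ and $\log q_\om$, equicontinuity of the functions $\ell(\om,\cdot)$ (H4), and either
uniform topological exactness (H5) or a uniform bound on the least expansion (H5').

The mean value inequality $\sup u-\inf u\le\|Du\|\diam X_\om$ is used in \cite{SSV}, and we make
explicit the convention behind it: two points of $X_\om$ are joined inside $X_\om$ by a minimizing
geodesic. This is automatic if the balls in (H0) are balls of $M$, since $f_\om(X_\om)$ is then open
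and closed and every fiber equals $M$. Below, balls are taken in the fibers.

A potential is an element $\phi$ of $L^1_X(\Om,C^1(M))$. This means that $\phi$ is measurable, that
each $\phi_\om$ is $C^1$, and that $\|\phi_\om\|$ and $\log^+\|D\phi_\om\|$ are integrable. The
smallness condition of \cite{SSV} is
\begin{equation}\tag{P}
\int\log\rho_\om\,d\mP<0,\quad\text{where}\quad
\rho_\om=e^{\sup\phi_\om-\inf\phi_\om}\,\frac{b_\om}{\deg f_\om}\,
\bigl(1+\|D\phi_\om\|\diam X_\om\bigr).
\end{equation}
The transfer operators $\cL_\om:C(X_\om)\to C(X_{\te\om})$ are
\[
\cL_\om u(x)=\sum_{f_\om y=x}e^{\phi_\om(y)}u(y),\qquad
\cL^n_\om=\cL_{\te^{n-1}\om}\circ\dots\circ\cL_\om .
\]

\subsection*{Statement of the main results}

We assume (H0)--(H3) throughout, and keep the lettering of \cite{SSV}.

\begin{maintheorem}\label{thm:A}
Let $\phi$ satisfy (P). There is a unique measurable family $(\la_\om,h_\om,\nu_\om)$ of positive
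numbers, functions $h_\om\in C^1(X_\om)$ and probabilities on $X_\om$ such that
\[
\cL_\om h_\om=\la_\om h_{\te\om},\qquad \cL_\om^*\nu_{\te\om}=\la_\om\nu_\om,\qquad
\nu_\om(h_\om)=1 .
\]
The functions $h_\om$ are strictly positive, and $\mu_\om=h_\om\nu_\om$ defines an $F$-invariant
probability $\mu$.
\end{maintheorem}

In \cite{SSV} it is also asserted that $\log\|Dh_\om\|$ is integrable, which can fail
(Subsection~\ref{ex:density}). An explicit bound for $h_\om$ is given in \eqref{eq:hbound}.

\begin{maincorollary}\label{cor:A}
For every $\tau>\exp\int\log\rho_\om\,d\mP$, and so for some $\tau<1$, there is a finite random
variable $K_\om$ such that
\[
\bigl|\mu_\om\bigl((\varphi\circ f^n_\om)\,\psi\bigr)-\mu_{\te^n\om}(\varphi)\,\mu_\om(\psi)\bigr|
\le K_\om\,\tau^n\,\|\varphi\|\,\|\psi\|_{C^1}
\]
for all $n\ge1$, $\varphi\in C(X_{\te^n\om})$ and $\psi\in C^1(X_\om)$.
\end{maincorollary}

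The dynamic ball $B_\om(x,n,\vep)$ is the set of $y\in X_\om$ with
$\dist(f^j_\om x,f^j_\om y)<\vep$ for $0\le j<n$. Let $B^\circ_\om(x,n,\vep)$ be its connected
component containing $x$.

\begin{maintheorem}\label{thm:B}
Let $\phi$ satisfy (P). There is $\vep_0>0$ such that every $0<\vep<\vep_0$ admits a constant $K$
with the following property. For $\nu$-almost every $(\om,x)$,
\begin{equation}\label{eq:gibbs}
K^{-1}\le\frac{\nu_\om\bigl(B^\circ_\om(x,n,\vep)\bigr)}{\exp S_n(\phi-\log\la)(\om,x)}\le K
\end{equation}
for a set of integers $n$ of positive lower density. If the maps $f_\om$ are injective on all balls
of some fixed radius, then $B^\circ_\om$ may be replaced by $B_\om$. The same estimates hold for
$\mu_\om$, with $Ke^{\|\log h_\om\|}$ in place of $K$.
\end{maintheorem}

The estimate in \cite{SSV} allows a bound $e^{\vep K(\te^n\om)}$ with $K$ integrable, along some
infinite sequence of times. It is stated for whole dynamic balls, which the proof there identifies
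with the pull-back of a ball by one inverse branch. The lower bound in \eqref{eq:gibbs} always
passes to the whole ball. The upper bound does not (Subsection~\ref{ex:balls}), so the proviso in
Theorem~\ref{thm:B} cannot be omitted. It holds, for instance, when $\|Df_\om\|$ is uniformly bounded.

An integer $n\ge1$ is a \emph{$c$-hyperbolic time} for $z\in X$ if
$\sum_{j=n-k}^{n-1}\ell(F^jz)\le-ck$ for all $1\le k\le n$. Let $H(\alpha)$ be the set of points with
infinitely many $\frac\alpha2$-hyperbolic times. A potential is \emph{hyperbolic} if
$\pi_\phi(f,H(\alpha)^c)<\pi_\phi(f)$ for some $\alpha>0$; the two pressures are recalled in
Section~\ref{s.prelim}. The main theorem is the following.

\begin{maintheorem}\label{thm:C}
Let $\phi$ be a hyperbolic potential satisfying (P). Then $\pi_\phi(f)=\int\log\la_\om\,d\mP$, and
$\mu$ is the unique equilibrium state of $\phi$. It has the weak Gibbs property of
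Theorem~\ref{thm:B} and the exponential decay of correlations of Corollary~\ref{cor:A}.
\end{maintheorem}

One more inequality makes Theorem~\ref{thm:C} applicable to every potential at high temperature.

\begin{maintheorem}\label{thm:D}
Suppose that
\begin{equation}\tag{H6}
\int\log b_\om\,d\mP+m\int\log L_\om\,d\mP<\int\log\deg f_\om\,d\mP .
\end{equation}
Then $\pi_0(f,H(\alpha)^c)<\pi_0(f)$ for some $\alpha>0$. For every potential $\phi$ and all large
$|T|$, the potential $\phi/T$ is hyperbolic and satisfies (P).
\end{maintheorem}

\subsection*{Overview of the arguments}

The chain rule bounds $\|D\cL_\om u\|$ in terms of $\|Du\|$ and $\|u\|$, as in \cite{CV13,SSV}. If $u$
has a zero, then $\|u\|$ is itself bounded by $\|Du\|\diam X_\om$, and the inequality becomes a
contraction whose factor is exactly the $\rho_\om$ of condition (P). Kloeckner \cite{Kl} uses the
vanishing of functions of mean zero in this way for constant potentials. The extra point here is
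that, by positivity, a zero of $\cL^n_\om u$ forces a zero at every earlier time. The contraction is
therefore available for all potentials satisfying (P), before any eigenmeasure has been found. It
makes the ratios $\cL^n_\om u/\cL^n_\om1$ converge, which is a familiar way to obtain measurable
conformal measures (compare \cite{Ki08,MSU}).

For the variational problem we first replace entropy by Ruelle's folding entropy \cite{Ru}. The
argument of Ledrappier \cite{Le} and Walters \cite{Wa} for $g$-measures then shows that $\mu$ is the
only maximizer. Folding entropy never exceeds entropy, and the two agree for expanding measures by
Rokhlin's formula. Generating partitions and this formula were used for non-uniformly expanding
maps in \cite{OV,AMO,BO,BR}. Our partition separates the sheets of $f_\om$, so it generates by the
ergodic theorem alone, even when the degree is unbounded. Hyperbolicity of the potential rules out
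the remaining measures.

\section{Examples}\label{s.examples}

The two examples explain the corrections mentioned above, and are not used later. In both,
$X_\om=\mathbb R/\mathbb Z$ and all hypotheses of \cite{SSV} hold, including (H4) and (H5).

\subsection{Dynamic balls for maps of unbounded degree}\label{ex:balls}

Let $f_\om x=k_\om x$, where $k_\om\ge2$ is an unbounded integer with integrable logarithm, and let
$\phi=0$. Then $\nu_\om$ is Lebesgue measure and $\la_\om=k_\om$. Fix $\vep<1/4$. One inverse branch
of $x\mapsto kx$ maps $(-\vep,\vep)$ into itself, and at least three do so if $k\ge1+1/\vep$. Let $N_n$
count the $j<n-1$ with $k_{\te^j\om}\ge1+1/\vep$. The ball $B_\om(x,n,\vep)=x+B_\om(0,n,\vep)$
contains $3^{N_n}$ disjoint intervals of length $2\vep/k^{(n-1)}_\om$. Hence
\[
\la^{(n)}_\om\,\nu_\om(B_\om(x,n,\vep))\ge2\vep\,3^{N_n},
\]
which grows exponentially. Since $K(\te^n\om)=o(n)$ for integrable $K$, the upper bound
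$e^{\vep K(\te^n\om)}$ fails for all large $n$.

\subsection{A density without integrability}\label{ex:density}

Let $\te$ be a tower of height $10R$ over a base $\Om_0$, where $R\ge1$ is an integer,
$\int_{\Om_0}R\,d\mP<\infty$ and $\int_{\Om_0}R^2\,d\mP=\infty$. Let $f_\om x=2x$, so that $b_\om=1$.
Put $e^{\phi_\om(x)}=1+\frac12\cos(2\pi2^Rx)$ on $\Om_0$ and $\phi_\om=0$ elsewhere. Condition (P)
holds because
\[
\int_{\Om_0}\bigl(\log3+\log(1+\pi2^R)\bigr)\,d\mP\le\int_{\Om_0}5R\log2\,d\mP=\tfrac12\log2 .
\]
Let $u_\om(x)=1+\frac12\cos(2\pi2^{R-j}x)$ on the levels $1\le j\le R$, and $u_\om=1$ on the other
levels. Then $\cL_\om u_\om=2u_{\te\om}$, so $h_\om=u_\om/\nu_\om(u_\om)$ by uniqueness. Thus
$\|Dh_\om\|\ge2^{R-j}$ on level $j\in[1,R]$, and $\int\log^+\|Dh_\om\|\,d\mP=\infty$.

\section{Preliminaries}\label{s.prelim}

\subsection{Random thermodynamic formalism}

Let $\cM(X,f)$ be the set of $F$-invariant probabilities with marginal $\mP$. Let $\cA$ be the
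$\sigma$-algebra of $X$, and regard $\cF$ as a sub-$\sigma$-algebra of $\cA$. For $\eta\in\cM(X,f)$
and a countable partition $\xi$ of $X$ with $H_\eta(\xi\mid\cF)<\infty$, put
$\xi_i^j=\bigvee_{k=i}^jF^{-k}\xi$ and
\[
h_\eta(f,\xi)=\lim_{n\to\infty}\tfrac1nH_\eta(\xi_0^{n-1}\mid\cF)=H_\eta(\xi\mid\cF\vee\xi_1^\infty).
\]
The entropy $h_\eta(f)$ is the supremum of these numbers. A partition $\zeta$ of $M$ is identified
with $\Om\times\zeta$. We write $\pi_\phi(f)$ for the topological pressure, and call $\eta$ an
\emph{equilibrium state} if $h_\eta(f)+\int\phi\,d\eta=\pi_\phi(f)$. We quote four standard facts; see
\cite{Bog,Ki01,KL,Liu}.
\begin{enumerate}
\item[(F1)] \emph{Variational principle.} $\pi_\phi(f)$ is the supremum of
$h_\eta(f)+\int\phi\,d\eta$ over $\cM(X,f)$.
\item[(F2)] \emph{Ergodic decomposition.} Almost all ergodic components of $\eta$ belong to
$\cM(X,f)$, and $h_\eta(f)$ is the average of their entropies.
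\item[(F3)] \emph{Kolmogorov--Sinai theorem.} If $\cF\vee\xi_0^\infty=\cA$ modulo $\eta$, then
$h_\eta(f)=h_\eta(f,\xi)$. Also $h_\eta(f,\zeta_k)\to h_\eta(f)$ for any finite Borel partitions
$\zeta_k$ of $M$ with diameters tending to zero.
\item[(F4)] \emph{Shannon--McMillan--Breiman theorem.} If $\eta$ is ergodic, $\zeta$ is finite, and
$\zeta^n_\om(x)$ is the set of $y\in X_\om$ with the same first $n$ symbols in $\zeta$ as $x$, then
$-\frac1n\log\eta_\om(\zeta^n_\om(x))\to h_\eta(f,\zeta)$ almost everywhere.
\end{enumerate}

The relative pressure of a set $\Lambda\subset X$ is defined in \cite{SSV}, after Pesin and Pitskel
\cite{PP}, as follows. Let
\[
m_s(\om,\Lambda,\vep,N)=\inf\sum_i\exp\Bigl(-sn_i+\sup_{B_i}S_{n_i}\phi(\om,\cdot)\Bigr),
\]
where the infimum runs over countable covers of the fiber $\Lambda_\om$ by dynamic balls
$B_i=B_\om(x_i,n_i,\vep)$ with $n_i\ge N$. Let $\pi_\phi(\om,f,\Lambda,\vep)$ be the infimum of those
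$s$ for which $m_s(\om,\Lambda,\vep,N)\to0$ as $N\to\infty$. Then
$\pi_\phi(f,\Lambda)=\int\lim_{\vep\to0}\pi_\phi(\om,f,\Lambda,\vep)\,d\mP$. Our bounds on this
quantity hold for almost every $\om$ and all small $\vep$.

\subsection{Inverse branches and non-uniform expansion}

A point has $\deg f_\om$ preimages, and each of the $\deg f_\om$ sets $P_i$ contains at most one of
them. So each preimage lies in exactly one $P_i$, and
\begin{equation}\label{eq:sum}
\sum_{f_\om y=x}e^{\ell(\om,y)}\le b_\om\qquad\text{for all }x\in X_{\te\om}.
\end{equation}

Fix $r_0>0$ below the convexity radius of $M$. Balls of radius at most $r_0$ are convex and simply
connected, and $f_\om$ is a covering map. Hence there is an inverse branch $f^{-1}_{\om,x}$ on
$B(f_\om x,r_0)$ sending $f_\om x$ to $x$, and it is $L_\om$-Lipschitz. For $0<r\le r_0$ put
\[
v_r(\om)=\sup\bigl\{|\ell(\om,x)-\ell(\om,y)|:\dist(x,y)\le r\max(1,L_\om)\bigr\},
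\qquad \ell_r=\ell+v_r .
\]
The function $\|\ell(\om,\cdot)\|$ is integrable by (H0)--(H2), so $\int v_r\,d\mP\to0$ as $r\to0$ by
dominated convergence. This is our substitute for (H4). Integrating along geodesics, we see that
\begin{equation}\label{eq:lip}
f^{-1}_{\om,x}\ \text{ is }e^{\ell_r(\om,x)}\text{-Lipschitz on }B(f_\om x,r).
\end{equation}

We call an ergodic $\eta\in\cM(X,f)$ \emph{expanding} if $\int\ell\,d\eta<0$. In that case
$\int\ell_r\,d\eta<0$ for small $r$. Finally, $n$ is an $\frac\alpha2$-hyperbolic time exactly when
the sequence $S_j\ell+\frac\alpha2j$, $0\le j\le n$, attains its minimum at $j=n$. Therefore
\begin{equation}\label{eq:H}
\liminf_{n\to\infty}\tfrac1nS_n\ell\le-\tfrac\alpha2\ \text{ on }H(\alpha),\qquad
\inf_n\bigl(S_n\ell+\tfrac\alpha2n\bigr)>-\infty\ \text{ on }H(\alpha)^c .
\end{equation}

\section{The random Ruelle--Perron--Frobenius operator}\label{s.rpf}

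In this section and the next, $\phi$ satisfies (P). Put
\[
\kappa_\om=e^{\inf\phi_\om}\deg f_\om,\qquad a_\om=e^{\sup\phi_\om}b_\om/\kappa_\om,\qquad
C_0=1+\diam M .
\]
Then $\cL_\om1\ge\kappa_\om$ and $\rho_\om=a_\om(1+\|D\phi_\om\|\diam X_\om)$. By the ergodic
theorem, $\rho^{(n)}_\om$ and $\rho^{(n)}_{\te^{-n}\om}$ tend to zero exponentially fast.

\subsection{Functions with a zero}

\begin{lemma}\label{le:key}
If $u\in C^1(X_\om)$ and $\cL^n_\om u$ vanishes at some point, then
\[
\|\cL^n_\om u\|_{C^1}\le C_0\,\kappa^{(n)}_\om\rho^{(n)}_\om\,\|Du\| .
\]
\end{lemma}

\begin{proof}
Differentiating each inverse branch and using \eqref{eq:sum}, we get for every $w\in C^1(X_\om)$
\begin{equation}\label{eq:LY}
\|D\cL_\om w\|\le\kappa_\om a_\om\bigl(\|Dw\|+\|D\phi_\om\|\,\|w\|\bigr).
\end{equation}
If $w$ has a zero, then $\|w\|\le\|Dw\|\diam X_\om$, and so
$\|D\cL_\om w\|\le\kappa_\om\rho_\om\|Dw\|$. If $w$ has no zero, then it has constant sign because
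$X_\om$ is connected, and $\cL_\om w$ has no zero either. It follows that each of
$u,\cL_\om u,\dots,\cL^n_\om u$ has a zero. Apply the contraction $n$ times, and then the mean value
inequality to $\cL^n_\om u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\emph{Conformal measures.} For $u\in C(X_\om)$, let $I_n(u)$ be the range of
$\cL^n_\om u/\cL^n_\om1$. These compact intervals are nested, by positivity of the operators. If $u$
is $C^1$ and $c\in I_n(u)$, then $\cL^n_\om(u-c)$ has a zero. Lemma~\ref{le:key} and
$\cL^n_\om1\ge\kappa^{(n)}_\om$ give
\[
\bigl\|\cL^n_\om u/\cL^n_\om1-c\bigr\|\le C_0\,\rho^{(n)}_\om\|Du\|\longrightarrow0 .
\]
So the intervals shrink to a point $\nu_\om(u)$. Since $C^1$ functions are dense,
\begin{equation}\label{eq:ratio}
\bigl\|\cL^n_\om u/\cL^n_\om1-\nu_\om(u)\bigr\|\longrightarrow0
\qquad\text{for every }u\in C(X_\om).
\end{equation}
The functional $\nu_\om$ is linear and positive, with $\nu_\om(1)=1$, and it is measurable in $\om$
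because it is a pointwise limit. Put $\la_\om=\nu_{\te\om}(\cL_\om1)$. Then
$\kappa_\om\le\la_\om\le e^{\sup\phi_\om}\deg f_\om$, so $\log\la_\om$ is integrable. Applying
\eqref{eq:ratio} on the fiber $\te\om$ to $\cL_\om u$ and to $\cL_\om1$, and dividing, gives
$\nu_\om(u)=\nu_{\te\om}(\cL_\om u)/\la_\om$. Any other family of eigenprobabilities $\nu'$ satisfies
\[
\nu'_\om(u)=\nu'_{\te^n\om}(\cL^n_\om u)\big/\nu'_{\te^n\om}(\cL^n_\om1)\in I_n(u)
\]
for all $n$, and so equals $\nu$.

Let $\hL_\om=\cL_\om/\la_\om$. This operator preserves $\nu$-integrals, and a continuous function with
integral zero has a zero. Since $\la_\om\ge\kappa_\om$, Lemma~\ref{le:key} gives
\begin{equation}\label{eq:gap}
\|\hL^n_\om u\|_{C^1}\le C_0\,\rho^{(n)}_\om\|Du\|
\qquad\text{if }\hL^n_\om u\text{ has a zero, in particular if }\nu_\om(u)=0 .
\end{equation}

\emph{Invariant densities.} The difference $\hL^{n+1}_{\te^{-n-1}\om}1-\hL^n_{\te^{-n}\om}1$ is the
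image under $\hL^n_{\te^{-n}\om}$ of $\hL_{\te^{-n-1}\om}1-1$, a function with integral zero. By
\eqref{eq:LY} we have $\|D\hL_\om1\|\le a_\om\|D\phi_\om\|$. This bound has integrable $\log^+$, so it
grows subexponentially along orbits of $\te^{-1}$. By \eqref{eq:gap}, the functions
$\hL^n_{\te^{-n}\om}1$ converge in $C^1$ to a limit $h_\om$ with
\begin{equation}\label{eq:hbound}
\|h_\om-1\|_{C^1}\le C_0\sum_{n\ge0}\rho^{(n)}_{\te^{-n}\om}\,a_{\te^{-n-1}\om}\,
\|D\phi_{\te^{-n-1}\om}\|<\infty .
\end{equation}
Passing to the limit gives $h_\om\ge0$, $\nu_\om(h_\om)=1$ and $\hL_\om h_\om=h_{\te\om}$.

Let $(u_\om)$ be any measurable family of $C^1$ functions with $\hL_\om u_\om=u_{\te\om}$. If $u_\om$
has a zero, then \eqref{eq:gap} gives
$\|u_\om\|\le C_0\rho^{(n)}_{\te^{-n}\om}\|Du_{\te^{-n}\om}\|$ for all $n$. By Poincar\'e recurrence the
last factor is bounded along a subsequence, so $u_\om\equiv0$. Taking $u=h$ shows that $h_\om>0$.
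Taking for $u$ the difference of two normalized solutions shows that $h$ is unique. Finally,
\[
\mu_\om(\varphi\circ f_\om)=\nu_{\te\om}\bigl(\hL_\om((\varphi\circ f_\om)h_\om)\bigr)
=\nu_{\te\om}(\varphi h_{\te\om})=\mu_{\te\om}(\varphi),
\]
so $\mu$ is invariant. \qed

\subsection{Proof of Corollary~\ref{cor:A}}

The function $u=(\psi-\mu_\om(\psi))h_\om$ satisfies $\nu_\om(u)=0$ and
$\|Du\|\le2\|h_\om\|_{C^1}\|\psi\|_{C^1}$. The correlation equals
$\nu_{\te^n\om}(\varphi\,\hL^n_\om u)$. By \eqref{eq:gap} we may take
$K_\om=2C_0\|h_\om\|_{C^1}\sup_n\tau^{-n}\rho^{(n)}_\om$, which is finite by the ergodic theorem. \qed

\section{Expanding measures}\label{s.expanding}

\subsection{Folding entropy}

Since $\te$ is invertible, each set $F^{-1}(z)$ is finite and lies in a single fiber. For
$\eta\in\cM(X,f)$, let $g_\eta$ be the family of conditional probability vectors on these sets:
\[
\int u\,d\eta=\int\sum_{z'\in F^{-1}(z)}g_\eta(z')\,u(z')\,d\eta(z).
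\]
The \emph{folding entropy} of $\eta$ is $\Fol(\eta)=-\int\log g_\eta\,d\eta$. It lies between $0$ and
$\int\log\deg f_\om\,d\mP$. The positive function
\[
g=\frac{e^\phi\,h}{\la\cdot h\circ F}
\]
is also a probability vector on each $F^{-1}(z)$, by Theorem~\ref{thm:A}.

\begin{lemma}\label{le:g}
The measure $\mu$ is the only $\eta\in\cM(X,f)$ such that $g_\eta=g$ on $F^{-1}(z)$ for $\eta$-almost
every $z$. It is ergodic.
\end{lemma}

\begin{proof}
The condition means that $\eta_\om(u)=\eta_{\te\om}\bigl(\cL_\om(h_\om u)/\cL_\om h_\om\bigr)$ for all
continuous $u$, and $\mu$ satisfies this identity. Conversely, iterating the identity and using
\eqref{eq:ratio},
\[
\eta_\om(u)=\eta_{\te^n\om}\Bigl(\frac{\cL^n_\om(h_\om u)}{\cL^n_\om h_\om}\Bigr)
\longrightarrow\frac{\nu_\om(h_\om u)}{\nu_\om(h_\om)}=\mu_\om(u).
\]
Now let $A=F^{-1}A$ have positive $\mu$-measure, and put $\eta=\mu(\,\cdot\mid A)$. Its marginal is
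invariant and absolutely continuous with respect to the ergodic measure $\mP$, so it is $\mP$. As $A$
is a union of sets $F^{-1}(z)$, we have $g_\eta=g$. Hence $\eta=\mu$ and $\mu(A)=1$.
\end{proof}

\begin{proposition}\label{pr:jensen}
Every $\eta\in\cM(X,f)$ satisfies
\[
\Fol(\eta)+\int\phi\,d\eta\le\int\log\la_\om\,d\mP,
\]
with equality if and only if $\eta=\mu$. Moreover, $\mu$ is expanding.
\end{proposition}

\begin{proof}
Let $w=\log h-\log h\circ F$. Since $g\le1$, we have $w\le\log\la-\phi$, so $w^+$ is integrable. By
the ergodic theorem, $S_nw/n$ converges almost everywhere to a function with the same integral as $w$.
It also tends to zero in measure, because $S_nw=\log h-\log h\circ F^n$. Thus $\int w\,d\eta=0$, and
\[
\Fol(\eta)+\int\phi\,d\eta-\int\log\la_\om\,d\mP=\int\log\frac g{g_\eta}\,d\eta
=\int\sum_{F^{-1}(z)}g_\eta\log\frac g{g_\eta}\,d\eta(z).
\]
By strict concavity of the logarithm the inner sum is at most $0$, and it vanishes only when the two
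probability vectors coincide. The first assertion follows from Lemma~\ref{le:g}.

Concavity and \eqref{eq:sum} also give $\sum g\log(e^\ell/g)\le\log b_\om$ on each set $F^{-1}(z)$
contained in the fiber over $\om$. Integrating, and using the equality case,
\[
\int\ell\,d\mu\le\int\log b_\om\,d\mP-\Fol(\mu)
=\int\log\frac{b_\om}{\la_\om}\,d\mP+\int\phi\,d\mu\le\int\log a_\om\,d\mP<0 .\qedhere
\]
\end{proof}

\subsection{Rokhlin's formula}

\begin{proposition}\label{pr:rokhlin}
Every $\eta\in\cM(X,f)$ satisfies $h_\eta(f)\ge\Fol(\eta)$. Equality holds if $\eta$ is ergodic and
expanding.
\end{proposition}

\begin{proof}
Let $0<r\le r_0$, and cut $M$ into Borel sets $Z_1,\dots,Z_k$ of diameter less than $r$. Choose
measurably a point $z_j(\om)\in Z_j\cap X_{\te\om}$ whenever this set is not empty. If
$f_\om x\in Z_j$, give $(\om,x)$ the label $(j,i)$, where $P_i$ is the set containing
$f^{-1}_{\om,x}(z_j(\om))$. Let $\xi$ be the partition of $X$ according to labels. It has at most
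$k\deg f_\om$ elements in $X_\om$, so $H_\eta(\xi\mid\cF)<\infty$.

Suppose that $x,y\in X_\om$ have the same label $(j,i)$. Since $f_\om$ is injective on $P_i$, they lie
on the same sheet over $B(z_j(\om),r)$. This ball contains the minimizing geodesic from $f_\om x$ to
$f_\om y$, so $y=f^{-1}_{\om,x}(f_\om y)$. By \eqref{eq:lip},
\begin{equation}\label{eq:atom}
\dist(x,y)\le e^{\ell_r(\om,x)}\dist(f_\om x,f_\om y).
\end{equation}
In particular, $\xi$ separates the points of each $F^{-1}(z)$, so that
$\Fol(\eta)=H_\eta(\xi\mid F^{-1}\cA)$. Since $\cF\vee\xi_1^\infty\subset F^{-1}\cA$,
\begin{equation}\label{eq:chain}
h_\eta(f)\ge H_\eta(\xi\mid\cF\vee\xi_1^\infty)\ge H_\eta(\xi\mid F^{-1}\cA)=\Fol(\eta).
\end{equation}

If $\eta$ is ergodic and expanding, take $r$ with $\int\ell_r\,d\eta<0$. By \eqref{eq:atom}, two points
$x,y\in X_\om$ with the same itinerary satisfy $\dist(x,y)\le e^{S_n\ell_r(\om,x)}\diam M$ for all $n$.
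The bound tends to zero for almost every $(\om,x)$. So $\cF\vee\xi_0^\infty$ separates the points of a
set of full measure, and therefore equals $\cA$ modulo $\eta$. The first inequality in
\eqref{eq:chain} is now an equality by (F3). So is the second, because
$\cF\vee\xi_1^\infty=F^{-1}(\cF\vee\xi_0^\infty)$.
\end{proof}

\subsection{Weak Gibbs property: proof of Theorem~\ref{thm:B}}

Fix $r\le r_0$ with $\int\ell_r\,d\mu<0$. For $(\om,x)\in X$ and $0\le j\le n$ put
\[
c_{j,n}=\exp\sum_{i=j}^{n-1}\ell_r(F^i(\om,x)),\qquad
W_n(\om,x)=\sum_{j=0}^{n-1}\bigl(1+\|D\phi_{\te^j\om}\|\bigr)\,c_{j,n}.
\]
Let $(\tilde F,\tilde\mu)$ be the natural extension of $(F,\mu)$, which is ergodic. On it, the series
\[
W=\sum_{k\ge1}\bigl(1+\|D\phi_{\te^{-k}\om}\|\bigr)\exp\sum_{i=1}^k\ell_r\circ\tilde F^{-i}
\]
converges almost everywhere by the ergodic theorem, and $W_n\le W\circ\tilde F^n$. Choose $C\ge1$ with
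$\tilde\mu(W\le C)>0$, and let $0<\vep<\vep_0:=r/C$.

For $\mu$-almost every $(\om,x)$, the point $x$ belongs to the support of $\nu_\om$. So there is $c>0$
such that the three conditions
\begin{equation}\label{eq:good}
W\le C,\qquad \nu_\om(B(x,\vep/C))\ge c,\qquad |\phi_\om(x)-\log\la_\om|\le1/c
\end{equation}
hold together on a set of positive $\tilde\mu$-measure. Almost every orbit visits this set with
positive frequency. Since $\mu$ and $\nu$ are equivalent, it suffices to prove \eqref{eq:gibbs} at time
$n+1$ whenever $n$ is such a visit.

Write $x_j=f^j_\om x$, and let $\beta_j$ be the inverse branch of $f^{n-j}_{\te^j\om}$ on $B(x_n,\vep)$
that sends $x_n$ to $x_j$. All the numbers $c_{j,n}$ are at most $C$. We claim that $\beta_j$ is
$c_{j,n}$-Lipschitz. This is clear for $j=n$. If it holds for $j+1$, then the image of $\beta_{j+1}$
lies in $B(x_{j+1},r)$, and \eqref{eq:lip} gives it for $j$. The claim implies that
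\begin{equation}\label{eq:incl}
\beta_0\bigl(B(x_n,\vep/C)\bigr)\subset B^\circ_\om(x,n+1,\vep)\subset\beta_0\bigl(B(x_n,\vep)\bigr).
\end{equation}
Indeed, the set on the left is connected and lies in the dynamic ball, while the set on the right is
the component of $(f^n_\om)^{-1}B(x_n,\vep)$ containing $x$. The claim also shows that $S_n\phi$
differs from $S_n\phi(\om,x)$ by at most $\vep W_n\le C\vep$ on the image of $\beta_0$. For Borel sets
$E\subset B(x_n,\vep)$, conformality gives
\[
\nu_\om(\beta_0E)=\int_E\exp S_n(\phi-\log\la)(\om,\beta_0y)\,d\nu_{\te^n\om}(y).
\]
Together with \eqref{eq:good} at time $n$ and \eqref{eq:incl}, this proves \eqref{eq:gibbs} with
$K=c^{-1}e^{C\vep+1/c}$.

If the maps are injective on balls of a fixed radius, take $r$ below that radius. Let
$y\in B_\om(x,n+1,\vep)$ and $y'=\beta_0(f^n_\om y)$. The orbits of $y$ and $y'$ lie in $B(x_j,r)$ at all
times $j\le n$, and they meet at time $n$, so $y=y'$. Thus \eqref{eq:incl} holds for the whole dynamic
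ball. The statement about $\mu_\om$ follows from $\mu_\om=h_\om\nu_\om$. \qed

\section{Hyperbolic potentials and high temperature}\label{s.temperature}

\subsection{Pressure of the points without expansion}

The following estimate is that of \cite{SSV}, which follows \cite{VV10}. We prove it by pulling back a
single net.

\begin{proposition}\label{pr:bad}
For every $\alpha>0$ and every potential $\phi$,
\[
\pi_\phi(f,H(\alpha)^c)\le Q+\frac\alpha2+\int\sup\phi_\om\,d\mP,\quad\text{where}\quad
Q=\int\log b_\om\,d\mP+m\Bigl(\int\log L_\om\,d\mP\Bigr)^+ .
\]
\end{proposition}

\begin{proof}
Let $\delta>0$, choose $r$ with $\int v_r\,d\mP<\delta$, and let $\vep\le r$. Put
$\Gamma_n=\max_{0\le j\le n}\prod_{i=j}^{n-1}L_{\te^i\om}$. By the ergodic theorem,
$\frac1n\log\Gamma_n\to(\int\log L_\om\,d\mP)^+$. Let $G_n$ be a maximal $\vep/\Gamma_n$-separated subset
of $X_{\te^n\om}$. It has at most $C(\Gamma_n/\vep)^m$ points, where $C$ depends only on $M$. Define
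\[
Y_n=\bigl\{y\in(f^n_\om)^{-1}G_n:S_n\ell(\om,y)\ge-(\tfrac\alpha2+\delta)n\bigr\}.
\]
By \eqref{eq:sum}, the sum of $e^{S_n\ell}$ over the $n$th preimages of a point is at most
$b^{(n)}_\om$. Hence
\[
\#Y_n\le C(\Gamma_n/\vep)^m\,b^{(n)}_\om\,e^{(\alpha/2+\delta)n}=e^{(Q+\alpha/2+\delta)n+o(n)} .
\]

Given $x\in X_\om$, join $f^n_\om x$ to $G_n$ by a geodesic shorter than $\vep/\Gamma_n$, and lift it to
a path from $x$ to a point $y\in(f^n_\om)^{-1}G_n$. The images of this path up to time $n$ are all
shorter than $\vep$. Thus $x\in B_\om(y,n,\vep)$ and $S_n\ell(\om,y)\ge S_n\ell(\om,x)-S_nv_r(\om)$. If
$(\om,x)\notin H(\alpha)$, then $y\in Y_n$ for all large $n$, by \eqref{eq:H}. So, for every $N$, the
balls $B_\om(y,n,\vep)$ with $n\ge N$ and $y\in Y_n$ cover the fiber of $H(\alpha)^c$, and
\[
m_s(\om,H(\alpha)^c,\vep,N)\le\sum_{n\ge N}\#Y_n\,
\exp\Bigl(-sn+\sum_{j<n}\sup\phi_{\te^j\om}\Bigr).
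\]
The series converges when $s>Q+\frac\alpha2+\delta+\int\sup\phi_\om\,d\mP$. Let $N\to\infty$, and then
$\vep\to0$ and $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

The zero potential satisfies (P) by (H3), and its eigenvalues are $\deg f_\om$. By
Propositions~\ref{pr:jensen} and~\ref{pr:rokhlin}, its measure has entropy at least
$\int\log\deg f_\om\,d\mP$. So (F1) gives, for every potential $\phi$,
\[
\pi_\phi(f)\ge\int\log\deg f_\om\,d\mP+\int\inf\phi_\om\,d\mP .
\]
The number $\alpha=\int\log\deg f_\om\,d\mP-Q$ is positive by (H3) and (H6). By
Proposition~\ref{pr:bad}, we have $\pi_\phi(f,H(\alpha)^c)<\pi_\phi(f)$ as soon as
$\int(\sup\phi_\om-\inf\phi_\om)\,d\mP<\alpha/2$. This covers the zero potential, and $\phi/T$ for large
$|T|$. Condition (P) for $\phi/T$ with $|T|$ large follows from (H3) and dominated convergence. \qed

\section{Existence and uniqueness of equilibrium states}\label{s.existence}

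\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $E(\eta)=h_\eta(f)+\int\phi\,d\eta$ and $P=\int\log\la_\om\,d\mP$. Fix $\alpha$ such that
$P'=\pi_\phi(f,H(\alpha)^c)$ is smaller than $\pi_\phi(f)$. Let $\eta\in\cM(X,f)$ be ergodic.

If $\eta$ is expanding, then Propositions~\ref{pr:jensen} and~\ref{pr:rokhlin} give $E(\eta)\le P$, with
equality exactly when $\eta=\mu$. Recall that $\mu$ is itself ergodic and expanding, so $E(\mu)=P$.

If $\eta$ is not expanding, then $\eta(H(\alpha))=0$ by \eqref{eq:H} and the ergodic theorem. Hence
$E(\eta)\le P'$ by Lemma~\ref{le:relative}.

By (F1) and (F2) we obtain $P\le\pi_\phi(f)\le\max(P,P')$. Since $P'<\pi_\phi(f)$, it follows that
$\pi_\phi(f)=P$. Thus $\mu$ is an equilibrium state, and it is the only ergodic one. By (F2), almost
every ergodic component of an equilibrium state is an equilibrium state, so there is no other. The
remaining assertions are Theorem~\ref{thm:B} and Corollary~\ref{cor:A}.
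\end{proof}

\appendix
\section{A lower bound for the relative pressure}\label{s.appendix}

The following random version of an inequality of Pesin and Pitskel \cite{PP} is one half of the
variational principle in \cite{SSV}. We prove it by the counting argument of Brin and Katok \cite{BK}.

\begin{lemma}\label{le:relative}
If $\eta\in\cM(X,f)$ is ergodic and $\eta(\Lambda)=1$, then
$h_\eta(f)+\int\phi\,d\eta\le\pi_\phi(f,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a partition of $M$ into $k\ge2$ Borel sets whose boundaries are null for the marginal of
$\eta$ on $M$. Put $t=h_\eta(f,\zeta)$ and let $\delta>0$. Choose $\vep_1$ so small that the set $U$ of
points whose $2\vep_1$-neighborhood meets two elements of $\zeta$ satisfies
$\eta(\Om\times U)<\delta/\log k$. By (F4) and the ergodic theorem, for almost every $\om$ there are an
integer $N$ and a set $A\subset\Lambda_\om$ with $\eta_\om(A)>0$ such that, for $x\in A$ and $n\ge N$,
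\[
\eta_\om(\zeta^n_\om(x))\le e^{-n(t-\delta)},\qquad
S_n1_U(\om,x)\le\frac{\delta n}{\log k},\qquad
S_n\phi(\om,x)\ge n\Bigl(\int\phi\,d\eta-\delta\Bigr).
\]
Let $B$ be a dynamic ball of length $n\ge N$ and radius $\vep\le\vep_1$ that contains a point $x\in A$.
All points of $B$ have the same symbol as $x$ at the times $j<n$ when $f^j_\om x\notin U$. So $B$ meets
at most $e^{\delta n}$ of the sets $\zeta^n_\om(y)$. With $s=t+\int\phi\,d\eta-3\delta$, we get
\[
\eta_\om(A\cap B)\le e^{-n(t-2\delta)}\le\exp\Bigl(-sn+\sup_BS_n\phi(\om,\cdot)\Bigr).
\]
Summing over a cover of $\Lambda_\om$ gives $m_s(\om,\Lambda,\vep,N')\ge\eta_\om(A)>0$ for all $N'\ge N$.
Hence $\pi_\phi(f,\Lambda)\ge s$. Now let $\delta$ and the diameter of $\zeta$ tend to zero, and use (F3).
\end{proof}

\end{document}
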